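\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cD}{\mathcal{D}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\sh}{\sigma_{\mathrm h}}
\newcommand*{\sv}{\sigma_{\mathrm v}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Cusps of arithmetic Teichm\"uller curves in all strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
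We give an asymptotic formula, with explicit main term and a power saving, for
the number of cusps of the Teichm\"uller curves generated by surfaces with $n$
squares in any component of any stratum of abelian differentials. We also
determine how these cusps are distributed according to degree, torsion and sign
of the monodromy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our purpose is to count the cusps of arithmetic Teichm\"uller curves in
arbitrary genus. Throughout, $\cC$ is a connected component of a stratum
$\cH(m_1,\dots,m_s)$ of genus $g\geq2$, with all $m_i\geq1$, and $d=2g+s-1$ is
its dimension. We put $\eta=1$ if $\cC$ is hyperelliptic and $\eta=1/2$
otherwise. We put $\beta=3$ if $g\geq3$ and $\beta=5/2$ if $g=2$.

\begin{thm}\label{thm:total}
The Teichm\"uller curves generated by the primitive surfaces with $n$ squares
in $\cC$ have altogether
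\[
\eta\,(\mu*P*J_{d-2})(n)+O\bigl(n^{d-\beta+\eps}\bigr)
\]
cusps, where $P$ is the polynomial \eqref{eq:P} below. The main term lies
between two positive multiples of $n^{d-2}$.
\end{thm}

\begin{rem}
Here $*$ is Dirichlet convolution, $\mu$ is the M\"obius function and
$J_k(n)=\sum_{e\mid n}\mu(e)(n/e)^k$ is Jordan's totient. A surface is
primitive if its relative periods generate $\Z^2$. Implied constants depend
only on $\cC$ and on $\eps$, an arbitrarily small positive number whose value
may change from line to line.
\end{rem}

To define $P$, let $\theta=2^{1-g}$ if $\cC$ has odd spin parity,
$\theta=-2^{1-g}$ if it has even spin parity, and $\theta=0$ if some $m_i$ is
odd. Let
\[
z=\prod_{i=1}^s(m_i+1)\prod_{m\geq1}\bigl(\#\{i: m_i=m\}\bigr)!
\]
and, for a positive integer $H$, let
\[
Q(H)=\frac1H\int_{[0,1]^H}\prod_{i=1}^s\sum_{j=1}^H
\bigl(u_j^{m_i+1}-(u_j-1)^{m_i+1}\bigr)\,du_1\cdots du_H .
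\]
This is a polynomial in $H$ of degree less than $s$, see \eqref{eq:Q}. Then
\begin{equation}\label{eq:P}
P(H)=
\begin{cases}
1/(d-1)! & \text{if $\cC$ is hyperelliptic,}\\
Q(H)/z-P_0 & \text{if it is not and $\theta=0$,}\\
\bigl(Q(H)+\theta H^{s-1}\bigr)/(2z)-P_0 & \text{if it is not and $\theta\neq0$,}
\end{cases}
\end{equation}
where $P_0=1/(d-1)!$ if the stratum has a hyperelliptic component with the same
$\theta$ as $\cC$, and $P_0=0$ otherwise.

Theorem~\ref{thm:total} can be refined by invariants of $\SL(2,\Z)$-orbits. The
\emph{torsion} $M$ of a primitive surface is the index in $\Z^2$ of its lattice
of absolute periods, and its \emph{degree} is the integer $N=n/M$. We call the
surface \emph{alternating} if its monodromy group consists of even permutations
of the squares.

\begin{thm}\label{thm:refined}
Let $N,M\geq1$ and $n=NM$.
\begin{enumerate}
\item The primitive surfaces of $\cC$ with degree $N$ and torsion $M$ account
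for
\[
\eta\,(\mu*P*J_{s-1})(M)\,N^{s-1}J_{2g-2}(N)+O\bigl(n^{d-\beta+\eps}\bigr)
\]
cusps.
\item For odd $n$, the same formula holds for the alternating ones, with the
main term multiplied by $(1+\theta)/2$.
\item For $g\geq3$ and large even $n$, the number of cusps of alternating
surfaces with torsion $1$ is $\gg n^{d-3}$ and $\ll n^{d-3+\eps}$.
\end{enumerate}
\end{thm}

\begin{rem}
Each of these families is a union of orbits, and we do not claim that it is a
single orbit. Delecroix \& Leli\`evre conjecture (see \cite{MMY}) that, for
large $n$, the primitive surfaces of $\cH^{\mathrm{odd}}(4)$ outside the Prym
locus form two orbits, one alternating and one not. In this component the
alternating surfaces carry five eighths of the cusps as $n\to\infty$ through
odd values, but only a fraction $n^{-1+o(1)}$ of them for even $n$. In
$\cH(1,1)$, the main term in (1) is $\varphi(M)NJ_2(N)/24$.
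\end{rem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|}
\hline
$\cC$ & $P(H)$ & cusps, $n$ prime & alternating share\\
\hline
$\cH(2)$ & $1/6$ & $n^2/6$ & $3/4$\\
$\cH(1,1)$ & $1/24$ & $n^3/24$ & $1/2$\\
$\cH^{\mathrm{hyp}}(4)$ & $1/120$ & $n^4/120$ & $3/8$\\
$\cH^{\mathrm{odd}}(4)$ & $7/120$ & $7n^4/240$ & $5/8$\\
$\cH(3,1)$ & $1/30$ & $n^5/60$ & $1/2$\\
$\cH^{\mathrm{hyp}}(2,2)$ & $1/720$ & $n^5/720$ & $3/8$\\
$\cH^{\mathrm{odd}}(2,2)$ & $(10H+1)/720$ & $11n^5/1440$ & $5/8$\\
$\cH(2,1,1)$ & $(5H+2)/720$ & $7n^6/1440$ & $1/2$\\
$\cH(1,1,1,1)$ & $(5H-2)/5760$ & $n^7/3840$ & $1/2$\\
\hline
\end{tabular}
\medskip
\caption{Asymptotic cusp counts in genus two and three.}
\end{table}

The main terms come from the least degenerate cusps. Define the \emph{rank} of
a cusp as the dimension of the span, in homology, of the curves pinched there.
This is the toric rank of the Jacobian of the limiting stable curve. Each
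additional unit of rank costs a factor $n$.

\begin{thm}\label{thm:rank}
Let $1\leq\rho\leq g$. For large $n$, the number of cusps of rank $\rho$ coming
from primitive surfaces of $\cC$ with at most $n$ squares is $\gg n^{d-\rho}$
and $\ll n^{d-\rho+\eps}$.
\end{thm}

The topology of a Teichm\"uller curve is determined by its Euler
characteristic, its cusps and its orbifold points. In $\cH(2)$ all three are
known, by the work of Bainbridge \cite{Bai}, McMullen \cite{McM} and Mukamel
\cite{Muk}. Hubert \& Leli\`evre \cite{HL} found the asymptotic number of cusps
of each orbit in $\cH(2)$ for prime $n$, by showing that two-cylinder cusps are
negligible. Leli\`evre \& Royer \cite{LR} counted the one-cylinder surfaces of
$\cH(2)$ by orbit for all odd $n$. Lanneau \& Nguyen \cite{LN} described the
cusps in the Prym loci of $\cH(4)$ and $\cH(6)$. For the Euler characteristics
and the components in $\cH(1,1)$, see Kappes \& M\"oller \cite{KM} and Duryev
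\cite{Dur}.

In a general stratum, the number of square-tiled surfaces, which governs the
total Euler characteristic, is given by the quasimodular forms of Eskin \&
Okounkov \cite{EO}. The contribution of one-cylinder surfaces to the volume was
computed by Delecroix, Goujard, Zograf \& Zorich \cite{DGZZ}. To count cusps,
one must weight each surface by the inverse of its cusp width. This width is a
least common multiple depending on all the cylinders at once, and the formulae
just mentioned give no control on it. We know of no earlier asymptotic formula
for the number of cusps in a stratum of genus at least three. Note that in many
strata one-cylinder cusps do not supply the whole main term when $n$ is
composite, because rings of homologous cylinders contribute at the same order.

The proof runs as follows. Section~\ref{sec:geo} sets up coordinates and
expresses the sign of the monodromy through the spin structure. In
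section~\ref{sec:sums}, we bound the cusps of rank at least two by convolution
sums of greatest common divisors. In section~\ref{sec:diag}, we enumerate the
cylinder diagrams of rank one, using formulae of Boccara \cite{Boc} and
Delecroix \cite{Del}. Section~\ref{sec:proof} counts the surfaces carried by
these diagrams, with a M\"obius inversion over lattices of periods of the kind
used in genus two in \cite{EMS} and \cite{LR}. The lower bounds are proved in
section~\ref{sec:lower}.

\section{Geometric background}\label{sec:geo}

\subsection{Square-tiled surfaces and cusps}

Let $S$ be a translation surface in $\cC$, with set of zeros $\Sigma$. The
group $R=H_1(S,\Sigma;\Z)$ is free of rank $d$, and $A=H_1(S;\Z)$ is a direct
summand of rank $2g$. Write $x$ and $y$ for the real and imaginary parts of the
periods, seen as linear forms on $R$. The surface is square-tiled if $x$ and
$y$ take integer values. It is then made of unit squares, with the zeros among
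their vertices. It is primitive if $(x,y)(R)=\Z^2$, and its torsion is then the
index of $(x,y)(A)$. Let $\sh$ and $\sv$ be the permutations taking a square to
its right and upper neighbours. They generate the monodromy group.

The action of $\SL(2,\Z)$ preserves the number of squares, primitivity, torsion
and, up to conjugacy, the monodromy group \cite{Zmi}. The Veech group of a
primitive surface $S$ is its stabiliser $\Gamma$ in $\SL(2,\Z)$, and its
Teichm\"uller curve is the quotient of the upper half plane by $\Gamma$. The
cusps are the orbits of $\Gamma$ in $\mathbb{P}^1(\Q)$. They therefore
correspond to the orbits, in $\SL(2,\Z)\cdot S$, of the group generated by $-I$
and $T=\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$; compare
\cite{HL}. In other words, a cusp is either a $T$-orbit stable under $-I$ or a
pair of $T$-orbits exchanged by $-I$.

\subsection{Cylinder decompositions}

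A square-tiled surface has $\sum(m_i+1)=d-1$ horizontal saddle connections,
which cut it into $k$ cylinders. Its \emph{diagram} $\cD$ records the cyclic
sequence of saddle connections on the top and on the bottom of each cylinder.
There are finitely many diagrams in a stratum. All surfaces with a given
diagram lie in the same component, since their real parameters form a connected
set. We write $\Aut\cD$ for the group of permutations of the saddle connections
that preserve $\cD$.

Call \emph{blocks} the connected components of the union of the horizontal
saddle connections, and let $v\leq s$ be their number. The \emph{dual graph}
has the blocks as vertices and the cylinders as edges. The core curves
$\gamma_1,\dots,\gamma_k$ span a subgroup of $A$ whose rank $\rho=k-v+1$ is the
first Betti number of this graph. This is the rank of the cusp, and we also
call it the rank of $\cD$. The graph has no bridge, because a core curve has
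nonzero period and so cannot separate. At each block, the cylinders above and
the cylinders below have the same total width.

Let $E\subset R$ be generated by the horizontal saddle connections, and choose
a saddle connection $\delta_i$ crossing the $i$th cylinder upwards. Then
\[
R=E\oplus\Z\delta_1\oplus\dots\oplus\Z\delta_k,
\]
so $E$ has rank $d-k$. A square-tiled surface with diagram $\cD$ is specified
by
\begin{itemize}
\item the lengths $\ell=x|_E\in\Hom(E,\Z)$, positive on each saddle connection,
which determine the widths $w_i=\ell(\gamma_i)$;
\item the heights $h_i=y(\delta_i)\geq1$;
\item the twists $t_i=x(\delta_i)\in\Z/w_i\Z$.
\end{itemize}
It has $\sum w_ih_i$ squares. Two sets of parameters give the same surface
exactly when they are related by $\Aut\cD$. The matrix $T$ fixes $\ell$ and $h$
and replaces $t$ by $t+h$. The number of its orbits on the twists is thus
\[
G(w,h)=\frac{w_1\cdots w_k}{\lcm(a_1,\dots,a_k)},
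\qquad a_i=\frac{w_i}{\gcd(w_i,h_i)}.
\]

\begin{lem}\label{lem:basic}
Put $\nu=d-k-\rho=2(g-\rho)+s-v$. The surfaces with diagram $\cD$, widths $w$
and heights $h$ form $O\bigl((\max w_i)^{\nu}G(w,h)\bigr)$ orbits under $T$.
\end{lem}

\begin{proof}
The core curves together with $\nu$ suitable saddle connections span
$E\otimes\Q$. Each of these saddle connections has length at most $\max w_i$.
\end{proof}

\subsection{Spin parity and sign of the monodromy}

A smooth closed curve in $S\setminus\Sigma$ has a winding number with respect
to the horizontal direction. By \cite{Joh}, there is a function
$q\colon V\to\F_2$ on $V=H_1(S\setminus\Sigma;\F_2)$ such that
\[
q(a+b)=q(a)+q(b)+a\cdot b
\]
and whose value on a simple closed curve is the winding number plus one. Thus
$q=1$ on a closed geodesic avoiding $\Sigma$, and $q\equiv m\pmod 2$ on a small
loop around a zero of order $m$.

These small loops span the radical of the intersection form. If all $m_i$ are
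even, $q$ descends to $H_1(S;\F_2)$, and its Arf invariant $\Arf(S)$ is the
spin parity \cite{KZ}. The mean of $(-1)^q$ is then $(-1)^{\Arf(S)}2^{-g}$.
Otherwise $q$ is nonzero on the radical and the mean vanishes. In all cases,
\begin{equation}\label{eq:gauss}
\frac1{\#V}\sum_{a\in V}(-1)^{q(a)}=-\frac\theta2 .
\end{equation}
We identify $V$ with $\Hom(R,\F_2)$ by the intersection pairing, so that $q(x)$
makes sense for a square-tiled surface. The next lemma is an elementary
relative of the formula of Serre \cite{Ser} for covers with odd ramification.

\begin{lem}\label{lem:sign}
On a surface with $n$ squares, the sign of $\sv$ is $(-1)^{n+q(x)}$.
\end{lem}

\begin{proof}
The class $x$ is represented by the union of the vertical closed geodesics
through the centres of the squares. These are disjoint, each has $q=1$, and
there is one for each cycle of $\sv$.
\end{proof}

\begin{lem}\label{lem:mean}
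Let $\gamma_1,\dots,\gamma_\rho$ be disjoint closed geodesics avoiding $\Sigma$
and independent in $A$. Let $V_1$ be the set of $a\in V$ with
$a\cdot\gamma_i=1$ for all $i$. On $V_1$, the function $(-1)^q$ is invariant
under translation by each $\gamma_i$, and its mean is $-2^{\rho-1}\theta$.
\end{lem}

\begin{proof}
We have $q(a+\gamma_i)=q(a)+1+a\cdot\gamma_i$, which gives the invariance. If
$a\notin V_1$, add to $a$ the first $\gamma_i$ with $a\cdot\gamma_i=0$. This is
an involution of $V\setminus V_1$ that changes $q$, so only $V_1$ contributes
to \eqref{eq:gauss}. The union of the $\gamma_i$ does not separate $S$, so they
belong to a symplectic basis and $\#V_1=2^{-\rho}\#V$.
\end{proof}

\subsection{Diagrams with independent cylinders}

The following lemma adapts the construction of one-cylinder surfaces in
\cite{KZ}.

\begin{lem}\label{lem:exist}
For $1\leq\rho\leq g$, the component $\cC$ has a diagram of rank $\rho$ with
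exactly $\rho$ cylinders.
\end{lem}

\begin{proof}
By \cite[Lemma 4.4]{For}, every component contains a horizontally periodic
surface whose core curves span a subspace of dimension $g$ in homology. Choose
independent core curves $\gamma_1,\dots,\gamma_\rho$ on such a surface. Rotate
it slightly so that it has no vertical saddle connection. The vertical flow is
then minimal.

Cut along the $\gamma_i$ and along all the vertical segments issuing from the
zeros, each stopped when it first meets some $\gamma_i$. No piece is an
annulus, since otherwise two of the $\gamma_i$ would be homologous or the
surface would be a torus. So the pieces are parallelograms with two vertical
sides, and each vertical side contains exactly one zero.

Keep the horizontal components of all edges fixed. Move their vertical
components linearly, to $1/2$ for the vertical segments and to $0$ for the arcs
of the $\gamma_i$. The pieces remain parallelograms, so this is a path in
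$\cC$. It ends at a surface made of $\rho$ horizontal cylinders of height $1$,
with core curves $\gamma_i$.
\end{proof}

\section{Sum-type bounds for the cusps of higher rank}\label{sec:sums}

In this section surfaces need not be primitive. We write $\tau$ for the
number-of-divisors function and use $\tau(n)\ll n^\eps$ freely.

\subsection{Arbitrary rank}

\begin{prop}\label{prop:average}
The surfaces of rank $\rho$ with at most $n$ squares form $O(n^{d-\rho+\eps})$
orbits under $T$.
\end{prop}

\begin{proof}
Fix a diagram. Since $\nu+k=d-\rho$, it suffices by lemma~\ref{lem:basic} to
show that the sum of $G(w,h)$ over all positive $w_i,h_i$ with $w_ih_i\leq n$
is $O(n^{k+\eps})$. Put $e_i=\gcd(w_i,h_i)$, so that $w_i=e_ia_i$. Given $e_i$
and $a_i$, there are at most $n/(e_i^2a_i)$ values of $h_i$. The sum is
therefore at most
\[
n^k\Bigl(\sum_{e\leq n}\frac1e\Bigr)^k
\sum_{a_1,\dots,a_k\leq n}\frac1{\lcm(a_1,\dots,a_k)}
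\leq n^k(1+\log n)^k\sum_{L\leq n^k}\frac{\tau(L)^k}{L},
\]
which is $O(n^{k+\eps})$.
\end{proof}

\subsection{Rank two}

For $\rho=2$ this bound exceeds the main term of theorem~\ref{thm:total}, so we
must use the exact number of squares.

\begin{prop}\label{prop:higher}
The surfaces of rank at least two with exactly $n$ squares form
$O(n^{d-\beta+\eps})$ orbits under $T$.
\end{prop}

\begin{proof}
Proposition~\ref{prop:average} settles the ranks $\rho\geq3$. Fix a diagram of
rank two. Its dual graph has no bridge, so it is a subdivision of a figure
eight or of a theta graph. The cylinders thus fall into $p$ chains, with $p=2$
or $p=3$, and all the cylinders of a chain have the same width. Suppose the
$j$th chain has $k_j$ cylinders, width $W_j$ and total height $H_j$. Then
\begin{equation}\label{eq:conv}
W_1H_1+\dots+W_pH_p=n .
\end{equation}
If $p=3$, one of the $W_j$ is the sum of the other two. Let
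$f=\gcd(W_1,\dots,W_p)$. In both cases $f$ divides $n$ and the integers $W_j/f$
are pairwise coprime.

Summing along each chain gives a homomorphism
$\prod_i\Z/w_i\Z\to\prod_j\Z/W_j\Z$ that sends $h$ to $(H_j)$. The order of $h$
is at least that of its image, so
\[
G(w,h)\leq G\bigl((W_j),(H_j)\bigr)\prod_jW_j^{k_j-1}.
\]
At any prime, all the $W_j$ except at most one have the same valuation as $f$.
Hence, for any divisors of $W_1,\dots,W_p$, their product is at most $f^{p-1}$
times their least common multiple. With $e_j=\gcd(W_j,H_j)$, this gives
\[
G\bigl((W_j),(H_j)\bigr)\leq f^{p-1}e_1\cdots e_p .
\]
There are at most $\prod_jH_j^{k_j-1}$ vectors $h$ with given $(H_j)$, and
$W_jH_j\leq n$. Number the chains so that $W_1$ is the largest width, at the
cost of a factor $p$. By lemma~\ref{lem:basic}, the number of $T$-orbits is
\begin{equation}\label{eq:ranktwo}
\ll n^{k-p}\sum_{f\mid n}f^{p-1}\sum W_1^{\nu}e_1e_2\cdots e_p,
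\end{equation}
the inner sum being over the solutions of \eqref{eq:conv} with $f\mid W_j$ for
all $j$.

We have $W_1\leq n/H_1$ and $e_1\leq\min(H_1,\sqrt n)$. If $g\geq3$ then
$\nu\geq2$, so $W_1^\nu e_1\leq n^\nu$. If $g=2$ then
$W_1^\nu e_1\leq n^{\nu+1/2}$. In both cases
$W_1^\nu e_1\leq n^{\nu+3-\beta}$.

For each $j\geq2$, the inequality $\sum_{H\leq X}\gcd(W,H)\leq\tau(W)X$ gives
\[
\sum_{\substack{W_jH_j\leq n\\ f\mid W_j}}e_j
\leq\sum_{u\leq n/f}\tau(fu)\frac n{fu}\ll\frac{n^{1+\eps}}f .
\]
Once the pairs $(W_j,H_j)$ with $j\geq2$ are chosen, \eqref{eq:conv} determines
$W_1H_1$ and leaves $O(n^\eps)$ choices for $(W_1,H_1)$. The powers of $f$
cancel, and \eqref{eq:ranktwo} is
\[
\ll n^{k-p}\,n^{\nu+3-\beta}\,n^{p-1+\eps}=n^{d-\beta+\eps},
\]
because $\nu+k=d-2$.
\end{proof}

\section{Diagrams of rank one}\label{sec:diag}

In rank one the dual graph is a cycle, so $k=v$. All the core curves have the
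same class $\gamma$ and the same length $w$. We index blocks and cylinders by
$\Z/v\Z$, so that cylinder $j$ lies above block $j$ and below block $j+1$.

A block $B$ has $r_B=\sum(m_i+1)$ saddle connections, the sum being over its
zeros. The only constraint on their lengths is that they add up to $w$. Gluing
the two ends of a single cylinder to $B$ gives a one-cylinder surface $S_B$
with the same zeros as $B$. In particular the orders of these zeros have even
sum, and $r_B\geq3$.

\subsection{Symmetries}

Call a surface of rank one \emph{generic} if its horizontal saddle connections
have pairwise distinct lengths. Call a one-cylinder diagram \emph{reversed} if
the cyclic orders on the top and on the bottom are opposite. A surface with
this diagram is a centrally symmetric polygon with opposite sides glued, so it
lies in a hyperelliptic component \cite{KZ}.

\begin{lem}\label{lem:sym}
Let $S$ be generic of rank one, with $T$-orbit stable under $-I$. Then one of
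the following holds.
\begin{itemize}
\item The diagram of $S$ is reversed.
\item We have $v=2$ and $h_1=h_2$, and $t_1-t_2$ is one of at most two residues
modulo $w$ determined by $\cD$ and $\ell$.
\end{itemize}
\end{lem}

\begin{proof}
The surface has an affine homeomorphism $\phi$ with derivative $-T^u$ for some
$u\in\Z$. By genericity, $\phi$ maps each horizontal saddle connection to
itself, reversing it. So $\phi$ preserves each block and exchanges its two
sides. It therefore sends cylinder $j$ both to cylinder $j-1$ and to cylinder
$j+1$, whence $v\leq2$. If $v=1$, the diagram is reversed.

If $v=2$, the two cylinders are exchanged, so $h_1=h_2$. The corners joined by
$\phi(\delta_1)$ depend only on $\cD$ and $\delta_1$. Take $\delta_2$ joining
these same corners; another choice would shift $t_2$ by a function of $\ell$.
Modulo $\gamma$ we have $-\phi(\delta_1)=\delta_2$ and
$-\phi(\delta_2)=\delta_1$. Thus $t_2\equiv t_1+uh_1$ and $t_1\equiv t_2+uh_1$
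modulo $w$, and so $2(t_1-t_2)\equiv0$.
\end{proof}

\subsection{Weighted enumeration}

Number the $r$ saddle connections of a block. The block is then described by
two $r$-cycles $\alpha_+$ and $\alpha_-$, which give the successor of a saddle
connection along the cylinder above and along the cylinder below. Zeros of
order $m$ correspond to cycles of length $m+1$ of $\alpha_-^{-1}\alpha_+$. For
$B\subset\{1,\dots,s\}$, put
\[
I_B=\int_0^1\prod_{i\in B}\bigl(u^{m_i+1}-(u-1)^{m_i+1}\bigr)\,du .
\]
We use two known results.

\begin{prop}[Boccara \cite{Boc}, Delecroix \cite{Del}]\label{prop:BD}
Fix a permutation of $r$ points whose cycles have lengths $m_i+1$, $i\in B$. It
can be written as $\alpha_-^{-1}\alpha_+$, with $\alpha_\pm$ two $r$-cycles, in
exactly $(r-1)!\,I_B$ ways. If the $m_i$ are all even, the number of ways for
which the one-cylinder surface has odd spin parity exceeds the number for which
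it has even spin parity by $(r-1)!\prod_{i\in B}2^{-m_i/2}$.
\end{prop}

\begin{lem}\label{lem:arf}
If $S$ has rank one and all $m_i$ are even, then
\[
\Arf(S)+1=\sum_B\bigl(\Arf(S_B)+1\bigr)\quad\text{in }\F_2 .
\]
\end{lem}

\begin{proof}
On each $S_B$ choose a symplectic basis of simple closed curves consisting of
the core curve, a curve $\xi_B$ crossing it once vertically, and curves
disjoint from both. Cut the $S_B$ along their core curves and glue them
cyclically, so that the $\xi_B$ join up into one curve $\xi$. The resulting
surface has the diagram of $S$. The curves $\gamma$, $\xi$ and all the
remaining ones form a symplectic basis of it. Winding numbers add, so
$q(\xi)+1=\sum_B(q(\xi_B)+1)$. The Arf invariant is the sum of $q(a)q(b)$ over
the dual pairs $(a,b)$ of a symplectic basis, and $q(\gamma)=1$. The formula
follows.
\end{proof}

For a diagram of rank one, put $\vol\cD=\prod_B1/(r_B-1)!$.

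\begin{prop}\label{prop:P}
The polynomial \eqref{eq:P} satisfies
\begin{equation}\label{eq:mass}
P(H)=\sum_{\cD}\frac{\vol\cD}{\#\Aut\cD}\binom{H-1}{v-1},
\end{equation}
where $\cD$ runs over the diagrams of rank one of $\cC$.
\end{prop}

\begin{proof}
Suppose first that $\cC$ is hyperelliptic, so that $-I$ fixes every surface.
Apply lemma~\ref{lem:sym} to a generic surface with distinct heights. It shows
that the reversed diagram is the only possible one, and by
lemma~\ref{lem:exist} it does occur. It has $d-1$ automorphisms and
$\vol\cD=1/(d-2)!$, so the sum is $1/(d-1)!$.

Next we compute the sum over the whole stratum. Label the zeros; this
multiplies the sum by $\prod_m(\#\{i:m_i=m\})!$. A labelled diagram consists of
a partition of $\{1,\dots,s\}$ into $v$ parts, one of the $(v-1)!$ cyclic
orders on the parts, and a block for each part. Its automorphism group is the
product of those of the blocks.

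For a part $B$, there are $r_B!/\prod_{i\in B}(m_i+1)$ permutations of $r_B$
points with labelled cycles of lengths $m_i+1$. By proposition~\ref{prop:BD},
the number of blocks for $B$, each weighted by the inverse of its number of
automorphisms, is $(r_B-1)!\,I_B/\prod_{i\in B}(m_i+1)$. The sum over the
stratum is therefore $1/z$ times
\begin{equation}\label{eq:Q}
\sum_{\{B_1,\dots,B_v\}}(H-1)(H-2)\cdots(H-v+1)\,I_{B_1}\cdots I_{B_v}=Q(H),
\end{equation}
where the sum is over all partitions of $\{1,\dots,s\}$. To check the equality
in \eqref{eq:Q}, expand the product defining $Q$ as a sum over maps
$\{1,\dots,s\}\to\{1,\dots,H\}$. There are $H(H-1)\cdots(H-v+1)$ maps whose
nonempty fibres are $B_1,\dots,B_v$, and each contributes
$I_{B_1}\cdots I_{B_v}/H$.

If all $m_i$ are even, repeat the computation with weight $+1$ for odd spin
parity and $-1$ for even spin parity. By lemma~\ref{lem:arf} this weight is
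multiplicative over the blocks. By proposition~\ref{prop:BD}, every product
$I_{B_1}\cdots I_{B_v}$ is then replaced by $2^{1-g}$, so the signed sum is
$2^{1-g}H^{s-1}/z$. The diagrams with the parity of $\cC$ thus contribute
$(Q(H)+\theta H^{s-1})/(2z)$.

By \cite{KZ}, a stratum has at most one hyperelliptic component, and at most
one other component for each value of $\theta$. Subtracting the hyperelliptic
contribution gives \eqref{eq:P}.
\end{proof}

There are $\binom{H-1}{v-1}$ vectors of $v$ positive heights with sum $H$.
M\"obius inversion turns \eqref{eq:mass} into
\begin{equation}\label{eq:K}
(\mu*P)(H)=\sum_{\cD}\frac{\vol\cD}{\#\Aut\cD}\,
\#\Bigl\{h\in\Z_{>0}^v:\ \sum h_j=H,\ \gcd(h)=1\Bigr\}.
\end{equation}
In particular $0\leq(\mu*P)(H)\ll H^{s-1}$, and $P(1)>0$ by
lemma~\ref{lem:exist}.

\section{Proof of the asymptotic formulae}\label{sec:proof}

\subsection{A preliminary lattice point count}

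Fix a diagram $\cD$ of rank one, a width $w$, and heights $h$ with sum $H$, so
that $n=wH$. The possible pairs $(\ell,t)$, with $0\leq t_j<w$, are the forms
$x\in\Hom(R,\Z)$ lying in a polytope $w\Pi$. Here $\Pi$ is a product of $v$
simplices and a cube, contained in the hyperplane $x(\gamma)=1$. It depends
only on $\cD$, and has dimension $d-1$ and volume $\vol\cD$.

\begin{lem}\label{lem:count}
None of these parameters gives a primitive surface of torsion $M$ unless
$\gcd(h)=1$ and $H\mid M$. Suppose these conditions hold, and write $M=aH$ and
$w=aN$. Then the number of parameters that do is
\[
w\,\vol\cD\;J_{s-1}(a)\,N^{s-1}J_{2g-2}(N)+O(w^{d-2+\eps}),
\]
uniformly in $h$. For odd $n$, the same holds for alternating surfaces, with
the main term multiplied by $(1+\theta)/2$.
\end{lem}

\begin{proof}
We have $y(R)=\gcd(h)\Z$. On $A$, the form $y$ is $H$ times the intersection
number with the nonseparating curve $\gamma$, so $y(A)=H\Z$. Put $R_0=\ker y$
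and $A_0=A\cap R_0$. Then
\[
\Z\gamma\subset A_0\subset R_0\subset R
\]
is a flag of direct summands, of ranks $1$, $2g-1$, $d-1$ and $d$. The lattices
of relative and absolute periods have indices $\gcd(h)\,[\Z:x(R_0)]$ and
$H\,[\Z:x(A_0)]$. This proves the first assertion. It also shows that we must
count the $x$ with $x(R_0)=\Z$ and $x(A_0)=a\Z$.

Since $x(\gamma)=aN$, the indicator function of this condition is
\begin{equation}\label{eq:mob}
\sum_{c\mid N}\sum_{b\mid a}\mu(c)\mu(b)\,
\mathbf 1\bigl[x(A_0)\subset ac\Z,\ x(R_0)\subset b\Z\bigr].
\end{equation}
The bracket depends only on $x$ modulo $ac$. Using a basis adapted to the flag,
we see that it holds for a proportion $(ac)^{2-2g}b^{1-s}$ of the residues of
forms with $x(\gamma)=w$.

Tile this hyperplane by cubes of side $ac\leq w$, in integral coordinates
depending only on $\cD$. The boundary of $w\Pi$ meets $O((w/ac)^{d-2})$ cubes.
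Each cube contains at most $(ac)^{d-3}$ points satisfying the bracket, because
$g\geq2$. Hence the bracket holds at
\[
\vol\cD\;w^{d-1}(ac)^{2-2g}b^{1-s}+O(w^{d-2})
\]
points of $w\Pi$. As $d-2=(2g-2)+(s-1)$, the main term equals
\[
w\,\vol\cD\;(N/c)^{2g-2}N^{s-1}(a/b)^{s-1}.
\]
Summing over the $O(w^\eps)$ terms of \eqref{eq:mob} gives the formula.

Let $n$ be odd. All cycles of $\sh$ have odd length $w$, so $\sh$ is even. By
lemma~\ref{lem:sign}, the surface is alternating if and only if $q(x)=1$. By
lemma~\ref{lem:mean} with $\rho=1$, this holds for a proportion $(1+\theta)/2$
of the residues modulo $2$ with $x(\gamma)$ odd. Since $ac$ is odd, this
condition is independent of the bracket, and the same count applies with cubes
of side $2ac$.
\end{proof}

\subsection{Fixed degree and torsion}

We prove parts (1) and (2) of theorem~\ref{thm:refined}. By
proposition~\ref{prop:higher}, only cusps of rank one matter. Fix $\cD$, a
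factorisation $n=wH$, and heights $h$ with sum $H$ and $\gcd(h)=1$. We may
allow an error $O(w^{d-3+\eps})$ for each such choice. Indeed
$v-1\leq s-1\leq d-4$, so
\[
\sum_{wH=n}H^{v-1}w^{d-3+\eps}\ll n^{d-3+\eps}.
\]

Since $\gcd(h)=1$, every orbit of $T$ on the parameters has exactly $w$
elements. The nongeneric parameters lie in finitely many proper hyperplane
sections of $w\Pi$. There are $O(w^{d-2})$ of them, forming $O(w^{d-3})$
orbits, and we discard them. The group $\Aut\cD$ acts freely on generic
lengths, hence on $T$-orbits of generic parameters. To count $T$-orbits of
surfaces, we therefore divide the result of lemma~\ref{lem:count} by
$w\,\#\Aut\cD$ and sum over $\cD$, $H$ and $h$. By \eqref{eq:K}, we obtain
\[
N^{s-1}J_{2g-2}(N)\sum_{aH=M}(\mu*P)(H)\,J_{s-1}(a)+O(n^{d-3+\eps}).
\]

If $\cC$ is hyperelliptic, each $T$-orbit is a cusp. If it is not, the reversed
diagram does not occur. Lemma~\ref{lem:sym} then shows that, for each choice of
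$\cD$, $w$ and $h$, only $O(w^{d-2})$ generic parameters have their $T$-orbit
stable under $-I$. These form $O(w^{d-3})$ orbits, and the other $T$-orbits are
paired by $-I$. This gives the factor $\eta$ and proves (1). The same argument,
with the last assertion of lemma~\ref{lem:count}, proves (2).

\subsection{Summation over the torsion}

To prove theorem~\ref{thm:total}, sum part (1) of theorem~\ref{thm:refined}
over the $O(n^\eps)$ factorisations $n=NM$. We have
\[
J_{s-1}=\mu*\id^{s-1}
\quad\text{and}\quad
\id^{s-1}J_{2g-2}=(\id^{s-1}\mu)*\id^{d-2}.
\]
The functions $\id^{s-1}$ and $\id^{s-1}\mu$ are inverse for convolution, so
\[
J_{s-1}*\bigl(\id^{s-1}J_{2g-2}\bigr)=J_{d-2}.
\]
This gives the stated formula. By the bounds following \eqref{eq:K},
\[
\frac{P(1)}{\zeta(d-2)}\,n^{d-2}\leq(\mu*P*J_{d-2})(n)
\ll n^{d-2}\sum_{H\geq1}H^{2-2g}\ll n^{d-2}.
\]

\section{The lower bounds}\label{sec:lower}

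It remains to prove theorem~\ref{thm:rank} and part (3) of
theorem~\ref{thm:refined}.

The upper bound in theorem~\ref{thm:rank} is proposition~\ref{prop:average}.
For $\rho=1$, the lower bound follows from theorem~\ref{thm:total} and
proposition~\ref{prop:higher}. For $\rho\geq2$, take the diagram of
lemma~\ref{lem:exist} and give all its cylinders height $1$. The surface has
$n$ squares when
\[
\ell(\gamma_1+\dots+\gamma_\rho)=n .
\]
The $\gamma_i$ belong to a symplectic basis of $A$, so their sum is a primitive
element of $E$, which has rank $d-\rho$. For large $n$, this equation therefore
has $\gg n^{d-\rho-1}$ solutions $\ell$ that are positive on all saddle
connections. The same is true within any class modulo $2$ compatible with the
parity of $n$.

For each such $\ell$ we choose the twists as follows. Take $\xi_1,\xi_2\in A$
such that $\xi_i$ crosses $\gamma_i$ once upwards and misses the other core
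curves. Then $\xi_i\equiv\delta_i$ modulo $E$. We can thus choose the integers
$x(\delta_1)$ and $x(\delta_2)$ so that $\xi_1$ and $\xi_2$ have periods
$(0,1)$ and $(1,1)$. The resulting surface is primitive with torsion $1$. A
cusp determines the list of lengths of its saddle connections, so it arises
from boundedly many $\ell$. We obtain $\gg n^{d-\rho-1}$ cusps of rank $\rho$
for every large $n$, and summing over $n$ proves theorem~\ref{thm:rank}.

Now let $g\geq3$ and let $n$ be even. By lemma~\ref{lem:count}, a primitive
surface of rank one and torsion $1$ has $H=1$. Then $\sh$ is an $n$-cycle,
which is odd. So alternating surfaces of torsion $1$ have rank at least two,
and proposition~\ref{prop:higher} gives the upper bound in part (3).

For the lower bound, use the construction above with $\rho=2$. Since
$|2\theta|<1$, lemma~\ref{lem:mean} provides $x_0\in V_1$ with $q(x_0)=0$.
Restrict to $\ell\equiv x_0|_E$ modulo $2$. Both widths are then odd, which is
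compatible with $n$ being even, and $\sh$ is even. Whatever the twists, the
class $x-x_0\in V$ vanishes on $E$, so it is a combination of $\gamma_1$ and
$\gamma_2$. Lemma~\ref{lem:mean} gives $q(x)=0$, and $\sv$ is even by
lemma~\ref{lem:sign}. The $\gg n^{d-3}$ cusps so obtained are all alternating.

\end{document}
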